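\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathfrak V}
\newcommand{\B}{\mathfrak B_{\frac12}}
\newcommand{\Pol}{\mathcal P}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Relative Szeg\H{o} asymptotics for rough symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duits and Kozhan showed that the second order asymptotics of the ratio of Toeplitz determinants $D_n(\e^h\dd\mu)/D_n(\dd\mu)$ is governed by the right limits of the Verblunsky coefficients of $\mu$, provided that $\sum\sqrt{|k|}\,|h_k|<\infty$. We prove this, for every measure $\mu$, under Ibragimov's condition $\sum|k||h_k|^2<\infty$ together with an integral condition on the number of oscillations of $h$. The latter holds for all continuous functions of finite $p$-variation with $p<2$. The first condition is necessary, and the second is the best possible growth condition of its kind. We also express the limit belonging to an arbitrary right limit through an explicit Fredholm determinant, and we find all right limits for which it is Gaussian.
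\end{abstract}

\section{Introduction}

Throughout, $\mu$ is a finite positive Borel measure with infinite support on the unit circle $\T$, and
$$D_n(\dd\mu)=\det\Big(\int_\T z^{k-j}\,\dd\mu(z)\Big)_{j,k=1}^n$$
is its Toeplitz determinant. We ask how rough a function $h:\T\to\C$ can be if the ratio $D_n(\e^h\dd\mu)/D_n(\dd\mu)$ is to have second order asymptotics whatever the measure $\mu$.

For the normalized arclength $\dd m=\dd\theta/2\pi$ the answer is classical. Write $h_k$ for the Fourier coefficients of $h$, and say that $h\in H^{1/2}$ if $\|h\|_{1/2}^2=\sum_k|k||h_k|^2$ is finite. The Strong Szeg\H{o} Limit Theorem states that
\begin{equation}\label{eq:szego}
\lim_{n\to\infty}D_n(\e^h\dd m)\,\e^{-nh_0}=\e^{\sum_{k\ge1}kh_kh_{-k}},\qquad h\in H^{1/2}.
\end{equation}
In this generality it is due to Ibragimov \cite{Ibr} for real $h$ and to Johansson \cite{Joh} for complex $h$. See \cite{BrD} for recent work on symbols just outside $H^{1/2}$.

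For other measures it helps to think of the Coulomb gas, that is, the probability measure on $\T^n$ proportional to
\begin{equation}\label{eq:gas}
\prod_{j<k}|z_j-z_k|^2\,\dd\mu(z_1)\cdots\dd\mu(z_n).
\end{equation}
Let $X_n(h)=\sum_jh(z_j)$. Let $\varphi_j$ be the orthonormal polynomials of $\mu$, and put $K_n(z,w)=\sum_{j<n}\varphi_j(z)\overline{\varphi_j(w)}$. By Heine's formula, the analogue of the left-hand side of \eqref{eq:szego} is
\begin{equation}\label{eq:Psi}
\Psi_n(h,\mu):=\frac{D_n(\e^h\dd\mu)}{D_n(\dd\mu)}\,\e^{-\int h(z)K_n(z,z)\dd\mu(z)}=\E\,\e^{X_n(h)-\E X_n(h)}.
\end{equation}
Duits and Kozhan \cite{DK} proved that, asymptotically, $\Psi_n(h,\mu)$ sees only the Verblunsky coefficients of $\mu$ with index close to $n$. Their theorems hold for $h$ in
$$\B=\Big\{h:\ \sum_k\sqrt{1+|k|}\,|h_k|<\infty\Big\},$$
which is much smaller than $H^{1/2}$.

The related central limit theorems for general measures, by Breuer and Duits on the line \cite{BDclt,BDmeso} and by Breuer and Ofner on mesoscopic arcs \cite{BO}, are proved for $C^1$ functions. A variance bound for Lipschitz functions is in \cite{BDnevai}. For H\"older exponents above $\frac12$, and for similar Besov classes defined by the modulus of continuity, such a bound can be drawn from the Schatten class estimates of Aleksandrov and Peller \cite{AP}. The results at regularity $H^{1/2}$ that we know of concern particular ensembles, such as the GUE \cite{SW}.

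Our main result, Theorem \ref{thm:main}, reaches $H^{1/2}$ for all measures at once, at the price of a side condition that involves no smoothness: it is invariant under all homeomorphisms of the circle. Here is a special case. If $\dd\mu/\dd\theta>0$ almost everywhere, and $h\in H^{1/2}$ is continuous and has finite $p$-variation for some $p<2$, then
\begin{equation}\label{eq:rakh}
\lim_{n\to\infty}\Psi_n(h,\mu)=\e^{\sum_{k\ge1}kh_kh_{-k}}.
\end{equation}
A side condition is unavoidable. We show that \eqref{eq:rakh} fails for some continuous $h\in H^{1/2}$ and some $\mu$ obtained from $m$ by adding point masses, and Theorem \ref{thm:sharp} locates the threshold exactly. Finally, Theorems \ref{thm:formula} and \ref{thm:gauss} address the question, left open in \cite[Section 2.3]{DK}, of identifying the limit of $\Psi_n$ for a general right limit.

\section{Statement of results}

\subsection{A comparison result for rough symbols}

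We follow the conventions of \cite{Simon}. The Verblunsky coefficients $\alpha_n\in\D=\{|z|<1\}$ of $\mu$ are defined by the recurrence $\Phi_{n+1}=z\Phi_n-\bar\alpha_n\Phi_n^*$ for the monic orthogonal polynomials, where $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$. Put $\alpha_k=-1$ for $k<0$ and
$$\beta(n,\mu)=(\alpha_{n+k})_{k\in\Z}\in\Omega:=\overline\D^{\,\Z}.$$
With the product topology $\Omega$ is a compact metrizable space. The \emph{right limits} of $\mu$ are the limit points of $\beta(n,\mu)$ as $n\to\infty$.

For continuous $h$ and $\lambda>0$, let $N_h(\lambda)$ be the usual jump counting function: the largest number of arcs with disjoint interiors such that, on each arc, the values of $h$ at the two endpoints differ by at least $\lambda$. We work with the class
\begin{equation}\label{eq:class}
\V=\Big\{h\in C(\T)\cap H^{1/2}:\ \int_0^\infty\lambda N_h(\lambda)\,\dd\lambda<\infty\Big\}.
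\end{equation}
It is a complex vector space, because $N_{g+h}(2\lambda)\le N_g(\lambda)+N_h(\lambda)$.

\begin{theorem}\label{thm:main}
For every $h\in\V$ there is a unique continuous function $\beta\mapsto q_\beta(h)$ on $\Omega$ such that
\begin{equation}\label{eq:main}
\Psi_n(h,\mu)=q_{\beta(n,\mu)}(h)\qquad\text{for all $n\ge1$ and all $\mu$.}
\end{equation}
In particular, the following hold for any sequence $n_j\to\infty$.
\begin{enumerate}
\item[(i)] If the coefficients of $\mu$ and $\tilde\mu$ satisfy $\alpha_{n_j+k}-\tilde\alpha_{n_j+k}\to0$ for each $k\in\Z$, then $\Psi_{n_j}(h,\mu)-\Psi_{n_j}(h,\tilde\mu)\to0$.
\item[(ii)] If $\alpha_{n_j+k}\to\beta_k$ for each $k\in\Z$, then $\Psi_{n_j}(h,\mu)\to q_\beta(h)$.
\end{enumerate}
Both statements remain true if the measures depend on $j$. Moreover, with an absolute constant $c$,
\begin{equation}\label{eq:mainbound}
|q_\beta(h)|\le\exp\Big(c\|h\|_{1/2}^2+c\int_0^\infty\lambda N_h(\lambda)\,\dd\lambda\Big).
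\end{equation}
\end{theorem}

The proof is in Section \ref{sec:main}. We call (i) the \emph{comparison principle}. For $h\in\B$, statements (i) and (ii) are Theorems 2.1 and 2.7 of \cite{DK}.

\begin{remark}
Let $\omega$ be the modulus of continuity of $h$. If $\int_0^\infty\omega(t)^2t^{-2}\dd t<\infty$, then $h\in\V$. Indeed, $h\in H^{1/2}$ by \eqref{eq:douglas} below, and $N_h(\lambda)\le2\pi\int_{\{\omega(t)\ge\lambda\}}t^{-2}\dd t$. Since $\omega(t)\le\sum|h_k|\min(2,|k|t)$, Minkowski's inequality now gives $\B\subset\V$. We also see that $\V$ contains every H\"older class of exponent $\gamma\in(\frac12,1)$. None of these is contained in $\B$, as the Hardy--Littlewood series $\sum\e^{\ii k\log k}k^{-1/2-\gamma}z^k$ shows.
\end{remark}

\begin{remark}\label{rem:pvar}
If $h$ has finite $p$-variation, then $N_h(\lambda)=O(\lambda^{-p})$, so the integral in \eqref{eq:class} converges when $p<2$. For example, $|z-1|^\gamma\in\V$ for every $\gamma>0$, whereas all functions in $\B$ are H\"older continuous with exponent $\frac12$.
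\end{remark}

The explicit limits of \cite{DK} carry over. Let $h^{(M)}$ denote the Fej\'er means of $h$, and let $Q_\alpha$ be the quadratic form of \cite[Section 2.2]{DK}.

\begin{corollary}\label{cor:arc}
Let $h\in\V$. If $\dd\mu/\dd\theta>0$ almost everywhere, then \eqref{eq:rakh} holds. If the essential support of $\mu$ is the arc $\phi\le\theta\le2\pi-\phi$ and $\dd\mu/\dd\theta>0$ almost everywhere on it, then $\Psi_n(h,\mu)\to\e^{Q_\alpha(h)}$, where $\alpha=\sin(\phi/2)$ and $Q_\alpha(h):=\lim_MQ_\alpha(h^{(M)})$.
\end{corollary}

\subsection{Sharpness}

The integral condition in \eqref{eq:class} cannot be weakened, even in the first part of Corollary \ref{cor:arc} and for measures in the Szeg\H{o} class.

\begin{theorem}\label{thm:sharp}
Let $\psi:(0,\infty)\to(0,\infty)$ be nonincreasing with $\int_0^1\psi(\lambda)\dd\lambda=\infty$. There exist a real $h\in C(\T)\cap H^{1/2}$ with $\lambda N_h(\lambda)\le\psi(\lambda)$ for all $\lambda$, and a measure $\mu=m+\sum_i\varepsilon_i\delta_{x_i}$, such that $\sup_n\Psi_n(h,\mu)=\infty$.
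\end{theorem}

Thus \eqref{eq:rakh} holds for all $\mu$ with almost everywhere positive density and all $h\in C(\T)\cap H^{1/2}$ with $\lambda N_h\le\psi$ if and only if $\int_0^1\psi<\infty$. There is also a converse for each individual function.

\begin{theorem}\label{thm:nec}
Let $h$ be real and continuous, and suppose that the comparison principle holds for $h$ and all pairs of fixed measures $\mu,\tilde\mu$. Then $h\in H^{1/2}$ and $\sup_\lambda\lambda^2N_h(\lambda)<\infty$.
\end{theorem}

Both theorems are proved in Section \ref{sec:sharp}. With Theorem \ref{thm:main} and Remark \ref{rem:pvar} we obtain an exact criterion.

\begin{corollary}
Let $h$ be real, continuous and of finite $p$-variation for some $p<2$. The comparison principle holds for $h$ if and only if $h\in H^{1/2}$.
\end{corollary}

\begin{remark}
We do not decide every individual $h$. Our results leave open the functions in $H^{1/2}$ for which $\lambda^2N_h(\lambda)$ is bounded but not integrable against $\dd\lambda/\lambda$.
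\end{remark}

\subsection{A formula for every right limit}\label{sec:formula}

The Schur function with parameters $\gamma_0,\gamma_1,\ldots\in\overline\D$ is the function $f_0$ determined by
$$f_k(z)=\frac{\gamma_k+zf_{k+1}(z)}{1+\bar\gamma_kzf_{k+1}(z)},\qquad f_k:\D\to\overline\D\ \text{ analytic}.$$
Parameters that come after a unimodular one have no effect. Given $\beta\in\Omega$, let $f$ have parameters $\beta_0,\beta_1,\ldots$ and let $b$ have parameters $-\bar\beta_{-1},-\bar\beta_{-2},\ldots$. With $z^*=1/\bar z$, define
\begin{align*}
u(z)&=(1,\ b(z)),& v(z)&=(1,\ -zf(z)),&&|z|<1,\\
u(z)&=(\overline{b(z^*)},\ 1),& v(z)&=(-\overline{z^*f(z^*)},\ 1),&&|z|>1.
\end{align*}
These vectors are analytic off $\T$, also at $\infty$, and the bilinear product $u(z)\cdot v(z)$ has no zeros. Let $G$ be the primitive of $(u'\cdot v)/(u\cdot v)$ with $G(0)=G(\infty)=0$, and put
$$S_\beta(x,y)=\e^{G(y)-G(x)}\,\frac{u(x)\cdot v(y)}{u(y)\cdot v(y)}.$$
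We use two kernels, one built from $\beta$ and one from $h$:
$$R_\beta(x,y)=\frac{S_\beta(x,y)-1}{x-y},\qquad H_h(x,y)=\frac{\e^{h(x)-h(y)}-1}{x-y}.$$
Their singularities on the diagonal are removable.

\begin{theorem}\label{thm:formula}
Let $h$ be analytic near the annulus $\mathcal A=\{r\le|z|\le1/r\}$, where $0<r<1$. For every $\beta\in\Omega$,
\begin{equation}\label{eq:fredholm}
q_\beta(h)=\det(I+R_\beta H_h),
\end{equation}
where the kernels act on $L^2(\partial\mathcal A)$ by integration against $\dd y/2\pi\ii$ along the oriented boundary. Suppose in addition that
\begin{equation}\label{eq:lograt}
h(z)=\sum_{i=1}^k\int_{y_i}^{x_i}\frac{\dd t}{t-z},\qquad\text{so that}\qquad\e^{h(z)}=\prod_{i=1}^k\frac{z-x_i}{z-y_i},
\end{equation}
with paths in $\C\setminus\mathcal A$ and $2k$ distinct endpoints. Then
\begin{equation}\label{eq:finite}
q_\beta(h)=\det\Big(\frac{S_\beta(x_i,y_j)}{x_i-y_j}\Big)_{i,j=1}^k\Big/\det\Big(\frac1{x_i-y_j}\Big)_{i,j=1}^k.
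\end{equation}
For general $h\in\V$ we have $q_\beta(h)=\lim_M\det(I+R_\beta H_{h^{(M)}})$, uniformly in $\beta$.
\end{theorem}

This is proved in Sections \ref{sec:det} and \ref{sec:main}.

\begin{remark}
By \eqref{eq:main}, formula \eqref{eq:fredholm} is an exact identity for every $n$ and $\mu$. It is a relative of the Geronimo--Case--Borodin--Okounkov identity \cite{GC,BOk} for $\mu=m$ and of B\"ottcher's version for model spaces \cite{Bot}. A similar construction is Kotani's tau function for the KdV hierarchy, which is built from two Weyl functions \cite{Kot}.
\end{remark}

\subsection{Gaussian right limits}

Call $\beta\in\Omega$ \emph{Gaussian} if, for every real Laurent polynomial $h$, the function $\log q_\beta(th)$ of $t\in\mathbb R$ is a multiple of $t^2$. By \eqref{eq:Psi}, this says that the centered linear statistics have normal, possibly degenerate, limits along $\beta$. Constant sequences in $\D$ are Gaussian by \cite[Theorem 2.4]{DK}. On the other hand, Pastur \cite{Pas} found non-Gaussian limits for Hermitian matrix models with several cuts. We show that, up to rotation and a trivial case, the constant sequences are the only Gaussian ones.

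\begin{theorem}\label{thm:gauss}
A sequence $\beta\in\Omega$ is Gaussian if and only if either $|\beta_{-1}|=1$, in which case $q_\beta\equiv1$, or $\beta_k=\alpha\tau^k$ for all $k$, with $\alpha\in\D$ and $\tau\in\T$.
\end{theorem}

\subsection{Overview of the paper}

Section \ref{sec:prelim} collects standard facts. Section \ref{sec:var} contains the main estimate, a variance bound that is uniform in $n$ and $\mu$. In Section \ref{sec:det} we compute $\Psi_n$ for analytic $h$. Section \ref{sec:main} combines the two and proves Theorem \ref{thm:gauss}. Section \ref{sec:sharp} deals with sharpness.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Orthogonal polynomials and Schur functions}

The following facts can be found in \cite[Chapters 1, 2 and 9]{Simon}. Every sequence in $\D$ is the Verblunsky sequence of a measure. Hence the points $\beta(n,\mu)$ with $n\ge n_0$ are dense in $\Omega$ for each $n_0$. Rotating $\mu$ multiplies $\alpha_k$ by $\tau^{k+1}$, where $\tau\in\T$ can be prescribed. The zeros of $\varphi_n$ lie in $\D$, and
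\begin{gather}
\frac{D_{n+1}(\dd\mu)D_{n-1}(\dd\mu)}{D_n(\dd\mu)^2}=\frac{\|\Phi_n\|^2}{\|\Phi_{n-1}\|^2}=1-|\alpha_{n-1}|^2,\label{eq:toda}\\
(1-x\bar z)K_n(x,z)=\varphi_n^*(x)\overline{\varphi_n^*(z)}-\varphi_n(x)\overline{\varphi_n(z)}.\label{eq:CD}
\end{gather}

A Schur function depends continuously on its parameters, from the product topology to locally uniform convergence. Each Schur function $F$ determines a probability measure by $\int\frac{z+y}{z-y}\dd\mu(z)=\frac{1+yF(y)}{1-yF(y)}$, and this measure is weakly continuous in $F$. If all parameters lie in $\D$, they are the Verblunsky coefficients of $\mu$ (Geronimus' theorem). If the first unimodular parameter has index $l$, then $\mu$ consists of $l+1$ atoms.

For $\beta=\beta(n,\mu)$, the functions of Section \ref{sec:formula} satisfy $b=\varphi_n/\varphi_n^*$ and Khrushchev's formula \cite{Khr}
\begin{equation}\label{eq:khr}
\int\frac{|\varphi_n(z)|^2}{z-y}\,\dd\mu(z)=\frac{b(y)f(y)}{1-yb(y)f(y)},\qquad y\in\D.
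\end{equation}

\subsubsection*{The variance}

Let $\Pol_n$ be the space of polynomials of degree less than $n$, and put
$$\dd\nu(z,w)=|K_n(z,w)|^2\,\dd\mu(z)\dd\mu(w).$$
The gas \eqref{eq:gas} is determinantal with kernel $K_n$. So, for bounded $h$, the variance $V_n(h,\mu)=\E|X_n(h)-\E X_n(h)|^2$ is
\begin{equation}\label{eq:var}
V_n(h,\mu)=\frac12\iint|h(z)-h(w)|^2\,\dd\nu=\sum_{l=1}^n\frac{\operatorname{dist}_{L^2(\mu)}(hp_l,\Pol_n)^2}{\|p_l\|^2_{L^2(\mu)}},
\end{equation}
where $p_1,\dots,p_n$ is any orthogonal basis of $\Pol_n$. This also holds for finitely supported measures with at least $n$ atoms. Taking $p_l=\Phi_{l-1}$ gives
\begin{equation}\label{eq:varz}
V_n(z,\mu)=1-|\alpha_{n-1}|^2.
\end{equation}
We will use the rotation invariant seminorm, possibly infinite,
$$\|h\|_*=\sup_{n,\mu}V_n(h,\mu)^{1/2}.$$

Finally, $d(z,w)$ is the arc distance, $|I|$ is the length of an arc $I$, and $\dd\Lambda=|z-w|^{-2}|\dd z||\dd w|$. Douglas' formula reads
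\begin{equation}\label{eq:douglas}
\iint|h(z)-h(w)|^2\,\dd\Lambda=4\pi^2\|h\|_{1/2}^2.
\end{equation}

\section{A variance bound for all measures}\label{sec:var}

\subsection{From the variance to $\Psi_n$}

\begin{lemma}\label{lem:compare}
If $\mu\ge c_1\sigma$ and $\|p\|_{L^2(\mu)}^2\le c_2\|p\|^2_{L^2(\sigma)}$ for all $p\in\Pol_n$, then $V_n(h,\mu)\ge(c_1/c_2)V_n(h,\sigma)$.
\end{lemma}

\begin{proof}
Use the last expression in \eqref{eq:var} with a basis that is orthogonal for both measures.
\end{proof}

\begin{lemma}\label{lem:psi}
For bounded real $h$,
\begin{equation}\label{eq:twosided}
\tfrac12\e^{-2\|h\|_\infty}V_n(h,\mu)\le\log\Psi_n(h,\mu)\le\tfrac12\e^{2\|h\|_\infty}V_n(h,\mu).
\end{equation}
For bounded complex $g,h$ with $\|g\|_*,\|h\|_*\le L$,
\begin{equation}\label{eq:lip}
|\Psi_n(h,\mu)|\le\e^{L^2/2},\qquad|\Psi_n(g,\mu)-\Psi_n(h,\mu)|\le\e^{L^2}\|g-h\|_*.
\end{equation}
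\end{lemma}

\begin{proof}
For real $h$, differentiating $\log\Psi_n(th,\mu)$ twice gives the familiar identity (used, for example, in \cite{Pas})
$$\log\Psi_n(h,\mu)=\int_0^1(1-t)\,V_n(h,\e^{th}\mu)\,\dd t.$$
With Lemma \ref{lem:compare} it yields \eqref{eq:twosided}. It also yields the first bound in \eqref{eq:lip}, because $|\Psi_n(h,\mu)|\le\Psi_n(\Re h,\mu)$ and $\|\Re h\|_*\le\|h\|_*$. For the second, put $g_t=h+t(g-h)$ with $0\le t\le1$. By \eqref{eq:Psi} and Cauchy--Schwarz,
\[
\Big|\frac{\dd}{\dd t}\Psi_n(g_t,\mu)\Big|\le V_n(g-h,\mu)^{1/2}\,\Psi_n(2\Re g_t,\mu)^{1/2}\le\|g-h\|_*\,\e^{L^2}.\qedhere
\]
\end{proof}

\subsection{The distribution of increments}

Apart from its symmetry, we need just one property of $\nu$. The idea of testing the variance on a single resolvent comes from \cite{BDmeso}.

\begin{lemma}\label{lem:box}
For all $n$ and $\mu$, and all $\zeta\in\T$ and $r>0$,
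$$\nu\{(z,w):\ d(z,\zeta)\le r,\ d(z,w)\ge r\}\le200.$$
\end{lemma}

\begin{proof}
Let $a=(1+r)\zeta$ and $g(z)=r/(z-a)$, so that $\|g\|_\infty=1$. Choose an orthogonal basis of $\Pol_n$ whose first $n-1$ elements vanish at $a$. Multiplication by $g$ maps these into $\Pol_n$, so $V_n(g,\mu)\le1$ by \eqref{eq:var}. On the set in question we have $|z-a|\le2r$ and $|z-w|\ge r/2$. Hence $|w-a|\le5|z-w|$ and
$$|g(z)-g(w)|=\frac{r|z-w|}{|z-a||w-a|}\ge\frac1{10}.$$
Now apply the first equality in \eqref{eq:var}.
\end{proof}

The measure $\nu$ can be singular with respect to $\Lambda$. Nevertheless, on the level sets
$$E_\lambda(h)=\{(z,w):|h(z)-h(w)|>\lambda\}$$
it is controlled by $\Lambda$, up to a bounded error for each oscillation of $h$.

\begin{proposition}\label{prop:dist}
For continuous $h$, all $n$ and $\mu$, and all $\lambda>0$,
$$\nu(E_{5\lambda}(h))\le J_h(\lambda):=800\,N_h(\lambda)+7200\,\Lambda(E_\lambda(h)).$$
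\end{proposition}

\begin{proof}
If $N_h(\lambda)=0$, the set is empty. Otherwise, go once around the circle and start a new arc each time $h$ has moved a distance $\lambda$ from its value at the start of the current arc. This partitions $\T$ into at most $N_h(\lambda)+1\le2N_h(\lambda)$ half-open arcs. On each of them, any two values of $h$ differ by at most $2\lambda$. Let $A(z)$ be the arc containing $z$.

By Lemma \ref{lem:box}, for each arc $A$ the pairs with $z\in A$ and $d(z,w)\ge|A|$ have $\nu$-measure at most $200$. By symmetry, all pairs with $d(z,w)\ge\min(|A(z)|,|A(w)|)$ together have measure at most $800N_h(\lambda)$.

Let $E'$ be the set of the remaining pairs in $E_{5\lambda}(h)$. Fix $(z,w)\in E'$ and put $\delta=d(z,w)>0$. There are arcs $I\subset A(z)$ and $I'\subset A(w)$ of length $\delta/4$ containing $z$ and $w$, respectively. Then $I\times I'\subset E_\lambda(h)$, and
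$$\Lambda(I\times I')\ge\frac{(\delta/4)^2}{(3\delta/2)^2}=\frac1{36}.$$
Write $(z',w')\prec(z,w)$ if both $d(z,z')$ and $d(w,w')$ are at most $d(z,w)/4$. We have shown that
\begin{equation}\label{eq:prec}
1\le36\,\Lambda\{(z',w')\in E_\lambda(h):(z',w')\prec(z,w)\},\qquad(z,w)\in E'.
\end{equation}
If $(z',w')\prec(z,w)$, then $\frac12d(z,w)\le d(z',w')\le\frac32d(z,w)$. With $r=d(z',w')/2$ this gives $d(z,z')\le r\le d(z,w)$. So, by Lemma \ref{lem:box}, for fixed $z'\ne w'$ such pairs $(z,w)$ have $\nu$-measure at most $200$. Integrating \eqref{eq:prec} against $\nu$ and using Fubini's theorem, we get $\nu(E')\le7200\,\Lambda(E_\lambda(h))$.
\end{proof}

\begin{corollary}\label{cor:approx}
If $h\in\V$, then $\|h\|_*^2\le c\|h\|_{1/2}^2+c\int_0^\infty\lambda N_h(\lambda)\dd\lambda$ with an absolute constant $c$. Moreover, $\|h-h^{(M)}\|_*\to0$ as $M\to\infty$.
\end{corollary}

\begin{proof}
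By \eqref{eq:var} and Proposition \ref{prop:dist},
$$V_n(h,\mu)=\int_0^\infty t\,\nu(E_t(h))\,\dd t\le25\int_0^\infty\lambda J_h(\lambda)\,\dd\lambda.$$
By \eqref{eq:douglas}, $\int_0^\infty\lambda\,\Lambda(E_\lambda(h))\dd\lambda=2\pi^2\|h\|_{1/2}^2$. This proves the bound, and shows that $\lambda J_h(\lambda)$ is integrable.

For $\tau\in\T$ let $h^\tau(z)=h(\tau z)$, so that $J_{h^\tau}=J_h$. The set $E_{10\lambda}(h^\tau-h)$ is contained in $E_{5\lambda}(h^\tau)\cup E_{5\lambda}(h)$, and it is empty when $\lambda\ge\|h^\tau-h\|_\infty$. Therefore
$$\|h^\tau-h\|_*^2\le200\int_0^{\|h^\tau-h\|_\infty}\lambda J_h(\lambda)\,\dd\lambda.$$
The right-hand side is bounded and tends to $0$ as $\tau\to1$. Since $h^{(M)}-h$ is the average of $h^\tau-h$ against the Fej\'er kernel, Minkowski's inequality completes the proof.
\end{proof}

\section{Schur functions and a Fredholm determinant}\label{sec:det}

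In this section $n\ge1$ and $\mu$ are fixed, and $\beta=\beta(n,\mu)$.

\subsection{Rational symbols}

Let $a(z)=\prod_{i=1}^k\frac{z-x_i}{z-y_i}$, with $2k$ distinct points off $\T$. Let $c_j$ be the residue of $a$ at $y_j$ and $c_i'$ that of $1/a$ at $x_i$. Define $k\times k$ matrices by
$$C_{ij}=\frac1{x_i-y_j},\qquad Y_{ji}=\frac{c_jc_i'}{y_j-x_i}.$$
Expansion in partial fractions gives
\begin{equation}\label{eq:pf}
\frac{c_j}{a(x)(y_j-x)}=\sum_i\frac{Y_{ji}}{x-x_i},\qquad
\frac{a(y)/a(x)-1}{y-x}=\sum_{i,j}\frac{Y_{ji}}{(y-y_j)(x-x_i)}.
\end{equation}
Letting $x\to y_l$ in the first identity shows that $Y=C^{-1}$.

The next lemma is a known formula for averages of ratios of characteristic polynomials; see \cite{BDS,BOS}. We include a short proof.

\begin{lemma}\label{lem:ratio}
Let $W(x,y)=\int K_n(x,z)\frac{z-x}{z-y}\,\dd\mu(z)$. Then
$$\frac{D_n(a\,\dd\mu)}{D_n(\dd\mu)}=\frac1{\det C}\det\Big(\frac{W(x_i,y_j)}{x_i-y_j}\Big)_{i,j=1}^k.$$
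In particular, $W(x,y)=\E\prod_{j=1}^n\frac{z_j-x}{z_j-y}$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\Pol_n$ in $L^2(\mu)$. The left-hand side is the determinant of $p\mapsto P(ap)$ on $\Pol_n$. Let $\Pi$ take a rational function to its polynomial part, and let $\pi_l=P[(z-y_l)^{-1}]$. Then
$$P(ap)=\Pi(ap)+\sum_lc_l\,p(y_l)\,\pi_l.$$
Since $a(\infty)=1$, the map $p\mapsto\Pi(p/a)$ on $\Pol_n$ is triangular with unit diagonal, and it inverts $p\mapsto\Pi(ap)$. Composing with it, we obtain the map $p\mapsto p+\sum_lc_lp(y_l)\Pi(\pi_l/a)$, whose determinant is
$$\det\big(\delta_{jl}+c_j\,\Pi(\pi_l/a)(y_j)\big)_{j,l=1}^k.$$
Because $1/a$ vanishes at $y_j$, we have $c_j\Pi(\pi_l/a)(y_j)=-\sum_iY_{ji}\pi_l(x_i)$. The determinant is therefore $\det(C_{il}-\pi_l(x_i))/\det C$. It remains to note that $W(x,y_l)=1-(x-y_l)\pi_l(x)$.
\end{proof}

\begin{lemma}\label{lem:W}
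Put $g=\varphi_n^*\e^{G}$ inside the circle and $g=\varphi_n\e^G$ outside. Then $g$ has no zeros, and for $x,y\in\C\setminus\T$,
$$W(x,y)=\frac{g(x)}{g(y)}S_\beta(x,y),\qquad\frac{g'(y)}{g(y)}=\E\sum_{j=1}^n\frac1{y-z_j}.$$
\end{lemma}

\begin{proof}
Let $|y|<1$. By \eqref{eq:CD}, $W(x,y)=\varphi_n^*(x)A(y)-\varphi_n(x)B(y)$ for some function $A$ and
$$B(y)=\int\frac{z\,\overline{\varphi_n(z)}}{z-y}\,\dd\mu=y\int\frac{\overline{\varphi_n(z)}}{z-y}\,\dd\mu.$$
The polynomial $(\varphi_n(z)-\varphi_n(y))/(z-y)$ is orthogonal to $\varphi_n$. Hence \eqref{eq:khr} gives $\varphi_nB=ybf/(1-ybf)$, and $W(y,y)=1$ then gives $\varphi_n^*A=1/(1-ybf)$. As $b=\varphi_n/\varphi_n^*$, we find
\begin{equation}\label{eq:W}
W(x,y)=\frac{(\varphi_n^*(x),\varphi_n(x))\cdot v(y)}{(\varphi_n^*(y),\varphi_n(y))\cdot v(y)}.
\end{equation}
The last statement of Lemma \ref{lem:ratio} implies $W(x,y)=(x/y)^n\,\overline{W(x^*,y^*)}$, which extends \eqref{eq:W} to $|y|>1$. On both sides of the circle $(\varphi_n^*,\varphi_n)=g\e^{-G}u$, so \eqref{eq:W} is the first formula. For the second, differentiate the first in $x$ at $x=y$. The derivative of $S_\beta$ vanishes there by the choice of $G$.
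\end{proof}

\subsection{Analytic symbols}

\begin{proposition}\label{prop:exact}
If $h$ is analytic near $\mathcal A$, then $\Psi_n(h,\mu)=\det(I+R_\beta H_h)$. If $h$ has the form \eqref{eq:lograt}, then $\Psi_n(h,\mu)$ also equals the right-hand side of \eqref{eq:finite}.
\end{proposition}

\begin{proof}
Let $h$ be as in \eqref{eq:lograt}. Integrating the second formula of Lemma \ref{lem:W} along the paths gives $\e^{\E X_n(h)}=\prod_ig(x_i)/g(y_i)$. This cancels the factors that the first formula contributes in Lemma \ref{lem:ratio}, and the second claim follows. We can write it as
$$\Psi_n(h,\mu)=\det\big(I+(R_\beta(x_i,y_j))_{i,j}\,Y\big).$$
In each variable $R_\beta$ is analytic off $\T$ and vanishes at $\infty$. So Cauchy's formula, applied twice, gives
$$\int_{\partial\mathcal A}\int_{\partial\mathcal A}\frac{R_\beta(x,y)}{(x-x_i)(y-y_j)}\frac{\dd x}{2\pi\ii}\frac{\dd y}{2\pi\ii}=R_\beta(x_i,y_j).$$
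The second identity in \eqref{eq:pf} exhibits $H_h(y,x)$ as a kernel of rank $k$. Thus the $k\times k$ determinant above is $\det(I+R_\beta H_h)$.

Now let $h$ be any function analytic near $\mathcal A$. Fix a slightly larger closed annulus $\mathcal A'$ near which $h$ is still analytic. Riemann sums for Cauchy's integral approximate $h$, uniformly on $\mathcal A'$, by finite sums of terms $c/(s-z)$ with $s\notin\mathcal A'$. Each term is the uniform limit of $L\int_s^{s+c/L}\frac{\dd t}{t-z}$ as the integer $L$ tends to infinity. View this as a sum of $L$ integrals, and move the endpoints slightly to make them distinct. We see that $h$ is a uniform limit on $\mathcal A'$ of functions of the form \eqref{eq:lograt}. Along such a sequence $\Psi_n$ converges, and $H_h$ converges in Hilbert--Schmidt norm. Since $R_\beta$ is Hilbert--Schmidt, the determinants converge too.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:formula} and \ref{thm:gauss}}\label{sec:main}

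\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:formula} and of Corollary \ref{cor:arc}}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:formula}]
The functions $b$ and $f$, and hence $S_\beta$ and $R_\beta$, depend continuously on $\beta\in\Omega$ in the sense of locally uniform convergence. So the right-hand sides of \eqref{eq:fredholm} and \eqref{eq:finite} are continuous in $\beta$. By Proposition \ref{prop:exact}, they equal $\Psi_n(h,\mu)$ at the points $\beta(n,\mu)$, which are dense. This proves \eqref{eq:main}, \eqref{eq:fredholm} and \eqref{eq:finite} for analytic $h$.

For $h\in\V$, Corollary \ref{cor:approx} and \eqref{eq:lip} give
\begin{equation}\label{eq:unif}
\lim_{M\to\infty}\ \sup_{n,\mu}\big|\Psi_n(h,\mu)-\Psi_n(h^{(M)},\mu)\big|=0.
\end{equation}
The continuous functions $\beta\mapsto q_\beta(h^{(M)})$ are thus uniformly Cauchy on a dense subset of $\Omega$, and so on $\Omega$. Their limit $q_\beta(h)$ is continuous and satisfies \eqref{eq:main}. Density gives uniqueness, and it gives \eqref{eq:mainbound} from \eqref{eq:lip} and Corollary \ref{cor:approx}. Statements (i) and (ii), for fixed or varying measures, follow from the uniform continuity of $q_\beta(h)$ on the compact space $\Omega$.
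\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arc}]
For Laurent polynomials the two statements are \cite[Corollaries 2.3 and 2.6]{DK}. By \eqref{eq:unif}, it suffices to check that the exponents converge along $h^{(M)}$. In the first case this holds because $h^{(M)}\to h$ in $H^{1/2}$. In the second, apply \eqref{eq:lip} to all unimodular multiples of a Laurent polynomial $g$ to get $|Q_\alpha(g)|\le\frac12\|g\|_*^2$. By polarization and Corollary \ref{cor:approx}, $Q_\alpha(h^{(M)})$ is a Cauchy sequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}

\begin{proof}
All test functions below are real Laurent polynomials. Choose $n=n_j\to\infty$ and $\mu=\mu_j$ with $\beta(n,\mu)\to\beta$; limits are taken along this sequence. By \eqref{eq:lip} and Vitali's theorem, $\Psi_n(h+tg,\mu)$ converges locally uniformly in $t\in\C$, so derivatives in $t$ converge as well.

Suppose that $|\beta_{-1}|=1$. Since $h$ is Lipschitz, \eqref{eq:var} and \eqref{eq:varz} give $V_n(h,\mu)\to0$. Then $q_\beta(h)=1$ by \eqref{eq:twosided}, and this extends to all of $\V$ by analyticity and approximation. Suppose next that $\beta_k=\alpha\tau^k$. We may take a fixed $\mu$ with $\alpha_k=\alpha\tau^k$, and $n_j$ with $\tau^{n_j}\to1$. A rotation of $\mu$ has constant coefficients, so $\beta$ is Gaussian by \cite[Theorem 2.4]{DK}.

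Conversely, let $\beta$ be Gaussian with $|\beta_{-1}|<1$. Then $\log q_\beta(h)=\frac12\lim V_n(h,\mu)$ is a quadratic form in $h$. Hence the limit of
$$V_n(g,\e^h\mu)=\partial_t^2\log\Psi_n(h+tg,\mu)\big|_{t=0}$$
does not depend on $h$. Taking $g=\cos\theta$ and $g=\sin\theta$ and using \eqref{eq:varz}, we get $|\alpha_{n-1}(\e^h\mu)|\to|\beta_{-1}|$ for every $h$. Now \eqref{eq:toda} gives
$$\frac{\Psi_{n+1}(h,\mu)\Psi_{n-1}(h,\mu)}{\Psi_n(h,\mu)^2}\,\e^{\ell_n(h)}=\frac{1-|\alpha_{n-1}(\e^h\mu)|^2}{1-|\alpha_{n-1}(\mu)|^2}\to1,$$
where $\ell_n(h)=\int h\,(|\varphi_n|^2-|\varphi_{n-1}|^2)\,\dd\mu$. Let $\beta^\pm=(\beta_{k\pm1})_{k\in\Z}$. It follows that $\ell(h)=\lim\ell_n(h)$ exists and that
$$\log q_{\beta^+}(th)+\log q_{\beta^-}(th)-2\log q_\beta(th)=-t\,\ell(h),\qquad t\in\mathbb R.$$
The left-hand side is $O(t^2)$ by Lemma \ref{lem:psi}, so both sides vanish.

We draw three conclusions. First, \eqref{eq:khr} at $y=0$ gives $\int\bar z|\varphi_n|^2\dd\mu=-\bar\alpha_{n-1}\alpha_n$, so $\ell=0$ implies the first relation in
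\begin{equation}\label{eq:rel}
\bar\beta_k\beta_{k+1}=\bar\beta_{k-1}\beta_k,\qquad|\beta_{k+1}|^2+|\beta_{k-1}|^2=2|\beta_k|^2,
\end{equation}
for $k=-1$. Second, the coefficient of $t^2$, summed over $h=\cos\theta$ and $h=\sin\theta$, gives the other relation for $k=-1$, by \eqref{eq:varz}. Third, $t\mapsto q_{\beta^\pm}(\ii th)$ are characteristic functions by L\'evy's continuity theorem, and their product is that of a normal law. Cram\'er's decomposition theorem says that both factors then belong to normal, possibly degenerate, laws. These laws are centered, so $\beta^+$ and $\beta^-$ are Gaussian.

Let $I$ be the maximal interval of integers containing $-1$ on which $|\beta_k|<1$. By induction, \eqref{eq:rel} holds for every $k\in I$. The bounded sequence $1-|\beta_k|^2$ is therefore affine on $I$ together with its neighbors. It is positive on $I$ and zero at any neighbor. This is impossible if $I$ is finite. If $I$ is infinite, the sequence is constant, so $I$ has no neighbors. Thus $I=\Z$ and $|\beta_k|$ is constant. By the first relation in \eqref{eq:rel}, either $\beta=0$ or $\beta_{k+1}/\beta_k$ is a unimodular constant.
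\end{proof}

\section{Proofs of Theorems \ref{thm:sharp} and \ref{thm:nec}}\label{sec:sharp}

\subsection{Proof of Theorem \ref{thm:sharp}}

The function will be a sum of spikes that are too thin to affect the $H^{1/2}$ norm. The measure will have an atom under each spike.

\begin{proof}
\emph{The heights.} Let $a_1\ge a_2\ge\cdots$ be the sequence in which $2^{-l}$ occurs $\lfloor2^{l-1}(\psi(2^{-l})-\psi(2^{1-l}))\rfloor$ times, for $l\ge1$. Put $s(\lambda)=2\sum_{a_i\ge\lambda}a_i$. Telescoping gives
$$\psi(2\lambda)-\psi(1)-2\le s(\lambda)\le\psi(\lambda),\qquad0<\lambda\le1.$$
Hence $2\sum a_i^2=\int_0^1s(\lambda)\dd\lambda=\infty$, while $a_i\to0$. Split the indices into consecutive finite blocks $B_1,B_2,\ldots$ with $\sum_{i\in B_j}a_i^2\ge j$.

\emph{The measure and the function.} Let $x_i=\exp(2\pi\ii\,2^{-i})$ and $n_0=1$. Choose powers of two $n_j$ with $n_j\ge2^j(\#B_j)n_{j-1}$ and $n_j\ge2^{i+2}$ for all $i\in B_j$. Put
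$$\mu_j=m+\sum_{l\le j}\frac1{n_l}\sum_{i\in B_l}\delta_{x_i},\qquad\mu=\lim_j\mu_j.$$
Then $\mu-\mu_j$ has mass at most $1/n_j$. Define
$$h=\sum_ia_ig_i,\qquad g_i(z)=\min\Big\{1,\ 4^{-i}\log^+\frac1{2n_j|z-x_i|}\Big\}\quad\text{for }i\in B_j.$$
The function $g_i$ vanishes where $d(z,x_i)\ge1/n_j$. The arcs $d(z,x_i)\le2/n_j$, taken over all $j$ and all $i\in B_j$, are disjoint. So $h$ is continuous. The Dirichlet integral of $g_i$ over the plane is $2\pi4^{-i}$. Dirichlet's principle gives $\|g_i\|_{1/2}\le2^{-i}$, and so $h\in H^{1/2}$.

Let $\tilde h=\sum_{a_i\ge\lambda}a_ig_i$. If $h(z)-h(w)\ge\lambda$, then $\tilde h(z)=h(z)$ and $\tilde h(w)\le h(w)$. Hence $\lambda N_h(\lambda)$ is at most the total variation of $\tilde h$, which is $s(\lambda)\le\psi(\lambda)$.

\emph{The variance.} Fix $j$, put $n=n_j$, and let $i\in B_j$. All atoms of $\mu_j$ are $n$-th roots of unity, so $p_i(z)=\sum_{k=0}^{n-1}(z\bar x_i)^k$ vanishes at each of them except $x_i$. Thus $\int p\,\overline{p_i}\,\dd\mu_j=2p(x_i)$ for $p\in\Pol_n$. In other words, $K_n(\cdot,x_i)=p_i/2$ for the measure $\mu_j$. The set $1/n\le d(z,x_i)\le2/n$ has $m$-measure $1/(\pi n)$, and on it $h=0$ and $|p_i|\ge n/2$. By \eqref{eq:var},
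$$V_n(h,\mu_j)\ge\sum_{i\in B_j}a_i^2\cdot\frac1n\cdot\frac{n^2}{16}\cdot\frac1{\pi n}\ge\frac j{16\pi}.$$
For $p\in\Pol_n$ we have $\|p\|_\infty^2\le n\|p\|^2_{L^2(m)}$, and therefore $\|p\|^2_{L^2(\mu)}\le2\|p\|^2_{L^2(\mu_j)}$. Lemma \ref{lem:compare} gives $V_{n_j}(h,\mu)\ge j/(32\pi)$. By \eqref{eq:twosided}, $\Psi_{n_j}(h,\mu)\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}

The theorem follows from the next two lemmas.

\begin{lemma}
Under the assumptions of Theorem \ref{thm:nec}, $\|h\|_*<\infty$.
\end{lemma}

\begin{proof}
Fix $n$ and regard $\Psi_n$ as a function of the Verblunsky sequence $\alpha$. By \eqref{eq:Psi}, $\Psi_n(h^{(M)},\cdot)\to\Psi_n(h,\cdot)$ uniformly. Thus Proposition \ref{prop:exact} shows that $\Psi_n(h,\cdot)$ extends to a continuous function on all sequences $(\alpha_k)_{k\ge0}$ in $\overline\D$, namely
$$F_n(\alpha)=\lim_M\det(I+R_\beta H_{h^{(M)}}),\qquad\beta=(\alpha_{n+k})_{k\in\Z}.$$
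It has two properties.

(a) If $\alpha_l=-1$ and $\alpha_{l+1},\alpha_{l+2},\ldots$ are the coefficients of a measure $\sigma$, then $F_{l+1+r}(\alpha)=\Psi_r(h,\sigma)$ for $r\ge1$. Indeed, both sides are computed from the same $b$ and $f$.

(b) If the first unimodular entry of $\alpha$ has index $n+j$, then $F_n(\alpha)\le T_j:=\e^{2(j+1)\|h\|_\infty}$. Indeed, by weak continuity, $F_n(\alpha)$ is the expectation in \eqref{eq:Psi} for a measure with $n+j+1$ atoms. For such a measure, $X_n(h)$ is a constant minus the sum of $h$ over the $j+1$ unoccupied atoms.

Suppose that $\|h\|_*=\infty$. Then $\sup_{r,\sigma}\Psi_r(h,\sigma)=\infty$ by \eqref{eq:twosided}. We build two sequences $\alpha,\tilde\alpha$ in $\D$ in stages. Assume that the first $l$ entries of each have been chosen before stage $j$. Apply (a) with the entry $-1$ at index $l+j$, and use continuity. We find $n_j>l+j$ and a finite extension of $\alpha$ by entries in $\D$, reaching beyond index $n_j+j$, such that
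$$F_{n_j}(\alpha)>T_j+1+j$$
however $\alpha$ is continued. Put $\tilde\alpha_k=\alpha_k$ for $l\le k<n_j+j$. By (b) and uniform continuity, we can take $\tilde\alpha_{n_j+j}\in\D$ so close to $1$ that $F_{n_j}(\tilde\alpha)<T_j+1$ however $\tilde\alpha$ is continued. Append zeros to $\tilde\alpha$ until the two strings have equal length. This ends stage $j$.

The resulting measures satisfy $\alpha_{n_j+k}=\tilde\alpha_{n_j+k}$ for $|k|<j$, but $\Psi_{n_j}(h,\mu)-\Psi_{n_j}(h,\tilde\mu)>j$. This contradicts the comparison principle.
\end{proof}

\begin{lemma}
For continuous $h$ and all $\lambda>0$, we have $\|h\|_{1/2}\le\|h\|_*$ and $\lambda^2N_h(\lambda)\le12\,\e^4\|h\|_*^2$.
\end{lemma}

\begin{proof}
The first bound follows from $V_n(h,m)=\sum_k\min(|k|,n)|h_k|^2$.

For the second, take $N_h(\lambda)\ge1$ arcs as in the definition of $N_h$. Keep a shortest arc $I$ and discard the others at distance less than $|I|$ from it. There is at most one of these on each side. Repeat with the arcs that remain. We end with $k\ge N_h(\lambda)/3$ arcs $I_1,\dots,I_k$ such that $d(I_i,I_j)\ge|I_i|$ for $i<j$. For $i<k$,
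$$\sum_{j>i}\Lambda(I_i\times I_j)\le2|I_i|\int_{|I_i|}^\pi\frac{\dd t}{4\sin^2(t/2)}=|I_i|\cot\frac{|I_i|}2\le2.$$
So the numbers $L_i=\sum_{j\ne i}\Lambda(I_i\times I_j)$ satisfy $\sum_iL_i\le4k$.

Let $I_i$ run counterclockwise from $x_i$ to $y_i$. Put $A(z)=\prod(z-x_i)$ and $B(z)=\prod(z-y_i)$. Let $\sigma$ have mass $\sigma_\zeta=1/|(AB)'(\zeta)|$ at each zero $\zeta$ of $AB$. We claim that the points $x_i$ and the points $y_i$ contribute equally to the inner product on $\Pol_k$, as two Clark measures do \cite{Clark}. For $p,\tilde p\in\Pol_k$, the residues of $p(z)z^{k-1}\overline{\tilde p(z^*)}/(AB)(z)$ add up to zero, that is,
$$\sum_\zeta\frac{p(\zeta)\overline{\tilde p(\zeta)}}{\zeta^{1-k}(AB)'(\zeta)}=0.$$
A constant multiple of $\e^{-\ii k\theta}(AB)(\e^{\ii\theta})$ is real and has simple zeros. So, up to a common unimodular factor, the denominators are real with alternating signs. This proves the claim.

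Consequently, the reproducing kernel of $\sigma$ satisfies
$$K_k(z,x_i)=\frac1{2\sigma_{x_i}}\,\frac{A(z)}{(z-x_i)A'(x_i)},$$
and the corresponding measure $\nu$ has
$$\nu\{(y_i,x_i)\}=\frac14\prod_{j\ne i}\frac{|y_i-x_j||x_i-y_j|}{|x_i-x_j||y_i-y_j|}=\frac14\,\e^{-L_i}.$$
The last step integrates $\partial_s\partial_t\log|\e^{\ii s}-\e^{\ii t}|=|\e^{\ii s}-\e^{\ii t}|^{-2}$ over $I_i\times I_j$. By \eqref{eq:var} and Jensen's inequality,
\[
\|h\|_*^2\ge\lim_{\varepsilon\downarrow0}V_k(h,\sigma+\varepsilon m)=V_k(h,\sigma)\ge\frac{\lambda^2}4\sum_{i=1}^k\e^{-L_i}\ge\frac{k\lambda^2}{4\e^4}\ge\frac{\lambda^2N_h(\lambda)}{12\,\e^4}.\qedhere
\]
\end{proof}

\end{document}
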